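\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[DT invariants by counting intervals]{Donaldson-Thomas invariants of local $\bP^1\times\bP^1$ by counting intervals}
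\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Bridgeland, Del Monte and Giovenzana which lists the Donaldson-Thomas (DT) invariants of invariant stability conditions on local $\bP^1\times\bP^1$. We unwrap the quiver to an infinite cover and perturb the stability condition there. The only moduli spaces left to compute are Grassmannians and projective spaces, and the invariants on the central ray become counts of intervals in $\bZ$. The McKay correspondence, induced stability conditions and the orbifold topological vertex are not needed. The same argument covers the geometries $Y^{N,0}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the total space of the canonical bundle of $\bP^1\times\bP^1$, and let $D_c(X)$ be its bounded derived category with compact supports. For most stability conditions on $D_c(X)$ no closed formula for the DT invariants is known. Closset and Del Zotto \cite{CZ}, and Del Monte and Longhi \cite{DML}, found a symmetric locus on which they predicted a very simple spectrum. Xiong \cite{Xiong} classified the stable objects on this locus which are supported on the zero section, and Bridgeland, Del Monte and Giovenzana \cite{BDG} then determined all the DT invariants.

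The proof in \cite{BDG} passes to the resolved conifold, using the derived McKay correspondence and a theorem on induced stability conditions. It then appeals to the classification of stability conditions on the conifold, and takes the invariants on the one difficult ray from the orbifold vertex calculations of Bryan, Cadman and Young \cite{BCY}. In this note we compute the invariants directly from the quiver, using linear algebra and the general formalism of Joyce and Song \cite{JS}. That formalism is also used in \cite{BDG}. No previously computed DT invariant or generating function enters the argument, not even MacMahon's formula.

\subsection{Invariant stability conditions}

Let $Q$ be the quiver with vertices $1,2,3,4$, read modulo $4$, and two arrows $A_i,B_i$ from $i$ to $i+1$. Reading paths from left to right, set
\[W=B_1A_2B_3A_4+A_1B_2A_3B_4-A_1A_2A_3A_4-B_1B_2B_3B_4.\]
The tilting bundle $\cO\oplus\cO(1,0)\oplus\cO(1,1)\oplus\cO(2,1)$ identifies $D_c(X)$ with the derived category of the category $\cA$ of finite-dimensional modules over the Jacobi algebra of $(Q,W)$. We write $\gamma_1,\dots,\gamma_4$ for the classes of the vertices and $\delta$ for their sum. Central charges are required to factor through the dimension vector.

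The half turn of $Q$ generates an action of $G=\bZ_2$ on the space $\Stab(Q,W)$ of stability conditions. The fixed locus has a connected component $\Stab_0(Q,W)^G$ containing the stability conditions with heart $\cA$ for which
\begin{equation}\label{sym}
Z(\gamma_1)=Z(\gamma_3),\qquad Z(\gamma_2)=Z(\gamma_4).
\end{equation}
Following \cite{BDG}, we call the points of this component \emph{invariant}. We call such a point \emph{standard} if its heart is $\cA$ and $\arg Z(\gamma_1)>\arg Z(\gamma_2)$.

\subsection{Donaldson-Thomas invariants}

We prove \cite[Theorem 1.1]{BDG} in the following form.

\begin{thm}[= Proposition \ref{component} and Theorem \ref{main}]\label{intro}
Let $\sigma$ be an invariant stability condition whose central charge does not take values in a real line. Up to an autoequivalence and the action of $\bC$, it is standard. For a standard $\sigma$ the nonzero DT invariants are as follows, where $n\in\bZ$:
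\begin{gather*}
\Omega_\sigma((n+1)\gamma_1+n\gamma_2)=\Omega_\sigma(n\gamma_1+(n+1)\gamma_2)=1,\\
\Omega_\sigma((n+1)\gamma_3+n\gamma_4)=\Omega_\sigma(n\gamma_3+(n+1)\gamma_4)=1,\\
\Omega_\sigma(\gamma_1+\gamma_2+n\delta)=\Omega_\sigma(\gamma_3+\gamma_4+n\delta)=-2,\\
\Omega_\sigma(n\delta)=-4\quad(n\neq0).
\end{gather*}
\end{thm}

The condition on the central charge and the choice of labelling are implicit in the ray diagram of \cite{BDG}. Remark \ref{needed} explains why neither can be dropped.

The calculation of the invariants has three steps.
\begin{itemize}
\item[(i)] A module is semistable exactly when its underlying Kronecker module is. This settles every ray except the central one, which contains $Z(\delta)$.
\item[(ii)] On an infinite cover of $Q$, a perturbation of the stability condition splits the central ray into one ray for each finite interval in $\bZ$. Each of these carries a single nonzero invariant, equal to $-\chi(\bP^1)=-2$.
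\item[(iii)] A $\bC^*$-action shows that the central invariants of $Q$ are sums of those of the cover.
\end{itemize}
Colour the integers by parity and consider intervals up to even translations. An interval of odd length is determined by its numbers of even and odd elements, whereas two intervals of each even length share these numbers. This accounts for the values $-2$ and $-4$.

\subsection{Earlier work}

The endomorphisms used in step (i) were used for the conifold by Nagao and Nakajima \cite{NN}, and Kronecker's classification enters its DT theory in \cite{MMNS}. Step (iii) combines two known ideas: torus-fixed quiver representations live on a cover, as shown by Reineke \cite{Rei} and Weist \cite{Wei}, and Behrend functions can be localised, as in Behrend and Fantechi \cite{BF}. Covering formulae for BPS invariants and their relation to circle actions are studied by Aspman, Closset, Furrer and Manschot \cite{ACFM}. The reduction to standard stability conditions uses the tilt found in \cite{DML,Xiong}. We prove the versions we need.

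Our contribution is step (ii), together with the observation that it removes the need for any enumeration. The product formula \eqref{product} which results is known \cite{BCY,Young}; its intervals correspond to the hooks in the Hillman-Grassl correspondence for plane partitions \cite{Gan}. In a different direction, Xing \cite{Xing} has recently computed the refined attractor invariants of $(Q,W)$.

\section{Kronecker modules}

In this section we recall the general facts we need about DT invariants, and deal with the non-central rays.

\subsection{Conventions and notation}

Consider a quiver with a potential $W$ whose cycles have length at least $3$. A \emph{representation} is finite-dimensional and need not satisfy any relations. A \emph{module} is a representation satisfying the Jacobi relations. On dimension vectors we have the skew form
\[\langle d,d'\rangle=\sum_{j\to k}(d_jd'_k-d'_jd_k),\]
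where the sum is over arrows. Given a slope function $\tau$, Joyce and Song define rational invariants $\overline{\mathrm{DT}}_\tau(d)$. The invariants $\Omega_\tau(d)$ are then defined by $\overline{\mathrm{DT}}_\tau(d)=\sum_{m\mid d}m^{-2}\,\Omega_\tau(d/m)$. They vanish when there is no semistable module of class $d$.

Fix a vertex $i$. Let $H_d$ be the fine moduli space of pairs $(M,s)$, where $M$ is a $\tau$-semistable representation of class $d$, and $0\ne s\in M_i$ lies in no proper subrepresentation of the same slope. If nonempty it is smooth, with
\begin{equation}\label{dim}
\dim H_d=d_i+\sum_{j\to k}d_jd_k-\sum_jd_j^2.
\end{equation}
The Jacobi relations cut out the critical scheme $C_d\subset H_d$ of the function $f=\tr W$. Its Behrend function is expressed in terms of the Milnor fibre by
\begin{equation}\label{milnor}
\nu(p)=(-1)^{\dim H_d}\big(1-\chi(\MF_f(p))\big),
\end{equation}
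and equals $(-1)^{\dim C_d}$ if $C_d$ is smooth. See \cite[Sections 4 and 7]{JS} for all of this. For a value $c$ of the slope we set
\[F=1+\sum_{\tau(d)=c}(-1)^{d_i}\,\chi(C_d,\nu)\,q^d.\]

\begin{thm}[Joyce-Song]\label{JS}
Suppose that $\langle-,-\rangle$ vanishes on the classes of the $\tau$-semistable modules of slope $c$.
\begin{itemize}
\item[(i)] There is an identity $F=\prod_{\tau(d)=c}(1-q^d)^{d_i\,\Omega_\tau(d)}$.
\item[(ii)] If $\theta$ is a second slope function and pairs $(\tau,\theta)$ are ordered lexicographically, then $\Omega_{(\tau,\theta)}(d)=\Omega_\tau(d)$ whenever $\tau(d)=c$.
\end{itemize}
\end{thm}

These are the framed formula \cite[Theorem 7.23; cf.\ Corollary 7.24]{JS} and the wall-crossing formula \cite[Section 7.3]{JS}, with the skew form set to zero. Only classes of $\tau$-semistable modules of slope $c$ contribute to either. Each coefficient involves just the finitely many classes bounded by a given $d$, and on these $(\tau,\theta)$ gives the same order as $\tau+\epsilon\theta$ for small $\epsilon>0$. The theorem therefore applies to lexicographic slopes, and to the infinite quiver below. Since the exponents in a product $\prod(1-q^d)^{e_d}$ are unique, $F$ determines $\Omega_\tau(d)$ whenever $d_i\neq0$.

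\subsection{A family of quivers}\label{family}

Let $\Lambda$ be $\bZ_N$ or $\bZ$. A representation of the quiver $Q_\Lambda$ consists of $\Lambda$-graded vector spaces $U$ and $V$, of finite total dimension, and maps
\[a_1,a_2\colon U\to V\ \text{ of degree }0,\qquad b_\pm\colon V\to U\ \text{ of degree }\pm1.\]
We take the potential with trace $f=\tr b_-(a_1b_+a_2-a_2b_+a_1)$. It is invariant under the action of $\SL_2$ on $(a_1,a_2)$, and its relations are
\begin{equation}\label{rel}
a_1b_\pm a_2=a_2b_\pm a_1,\qquad b_+a_jb_-=b_-a_jb_+\quad(j=1,2).
\end{equation}
For $\Lambda=\bZ_2$ we recover $(Q,W)$ by putting $U_0,V_0,U_1,V_1$ at the vertices $1,2,3,4$ and setting
\[a_1=A_1+B_3,\qquad a_2=B_1+A_3,\qquad b_+=A_2+B_4,\qquad b_-=B_2+A_4.\]
We write $u_k=\dim U_k$ and $v_k=\dim V_k$, and use the slope
\[\mu=\frac{\dim U}{\dim U+\dim V}.\]

Forgetting $b_\pm$ and the grading leaves a Kronecker module $(U,V,a_1,a_2)$. We recall Kronecker's classification \cite[Section VIII.7]{ARS}. For $u,v\ge0$ with $|u-v|=1$ there is a unique indecomposable $K_{u,v}$ of dimension $(u,v)$. It is given by multiplying binary forms by the two variables, or by the dual maps. It is $\mu$-stable, and every nonzero linear combination of $a_1,a_2$ is injective or surjective on it. On all other indecomposables a general linear combination is invertible. The summands of a semistable object all have the same slope. So the semistable Kronecker modules are the $K_{u,v}^{\oplus m}$ and, in slope $1/2$, those on which some combination of $a_1,a_2$ is invertible.

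\subsection{Semistable modules}

The first relation in \eqref{rel} says that for $b=b_\pm$ the pairs
\begin{equation}\label{endo}
(ba_j,\,a_jb),\qquad j=1,2,
\end{equation}
are endomorphisms of the underlying Kronecker module.

\begin{lemma}\label{kron}
A module is $\mu$-semistable if and only if its underlying Kronecker module is. Moreover the hypothesis of Theorem \ref{JS} holds for $\tau=\mu$ and every $c$.
\end{lemma}

\begin{proof}
One implication is clear. For the other we can assume that $U\ne0$. Let $(U',V')$ be the largest Kronecker submodule of maximal slope. It is preserved by all endomorphisms of the Kronecker module, so it is graded and $b_\pm a_jU'\subset U'$. Also $V'=a_1U'+a_2U'$, since otherwise shrinking $V'$ would raise the slope. Hence $b_\pm V'\subset U'$, and $(U',V')$ is a submodule. If the module is semistable it follows that $(U',V')=(U,V)$.

The classes of semistable modules of a given slope therefore have the form $(u_k,v_k)=m_k(u,v)$ for a fixed pair $(u,v)$. The arrows $a_j$ contribute nothing to the pairing of two such classes, and the arrows $b_\pm$ contribute $uv\sum_{k,\pm}(m_km'_{k\pm1}-m'_km_{k\pm1})=0$.
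\end{proof}

\begin{prop}\label{real}
Suppose that $\mu(d)\neq1/2$. Then $\Omega_\mu(d)=1$ if $d$ is the class of some $K_{u,v}$ placed in a single degree, and $\Omega_\mu(d)=0$ otherwise.
\end{prop}

\begin{proof}
By Lemma \ref{kron} we can assume that $\mu(d)$ is the slope of some $K=K_{u,v}$. A semistable module of this slope has underlying Kronecker module $K\otimes E$, with $E$ a graded vector space.

We claim that on $K\otimes E$ the linear equation $a_1ba_2=a_2ba_1$ forces $b=0$. Taking matrix entries, it is enough to treat $E=\bC$. The two endomorphisms \eqref{endo} are then scalars, so there is a nonzero combination $a$ of $a_1,a_2$ with $ba=0$ and $ab=0$. Since $a$ is injective or surjective, $b=0$.

As the equation is linear, $b_\pm=0$ holds on $C_d$ scheme-theoretically. Thus $C_d$ is a framed moduli space of graded Kronecker modules, and is smooth. Suppose the framing vertex $i$ has degree $k$. Let $\kappa$ be the class of $K$ placed in degree $k$, let $K_i$ be its space at $i$, and put $h=\dim K_i$. The submodules of $K\otimes E$ of the same slope are the $K\otimes E'$ with $E'\subset E$ graded, so a framing is a map $K_i^*\to E_k$ whose image is all of $E$. Hence $C_d$ is empty unless $d=m\kappa$, when it is the Grassmannian of $m$-dimensional quotients of $\bC^h$. Therefore
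\[F=\sum_m(-1)^{mh}(-1)^{m(h-m)}\binom hm q^{m\kappa}=(1-q^\kappa)^h.\]
The result follows by applying Theorem \ref{JS}(i) at each vertex $i$.
\end{proof}

\section{The central ray}

In this section we compute the invariants of slope $1/2$, first for $\Lambda=\bZ$ and then for $\Lambda=\bZ_N$. For $k\in\Lambda$ let $\beta_k$ be the class with $u_k=v_k=1$ and all other entries zero. By an interval we mean a nonempty finite interval $I\subset\bZ$. We put $[I]=\sum_{k\in I}\beta_k$, reading the indices in $\Lambda$.

\subsection{The infinite cover}

\begin{prop}\label{cover}
Let $\Lambda=\bZ$ and $\mu(d)=1/2$. Then $\Omega_\mu(d)=-2$ if $d=[I]$ for an interval $I$, and $\Omega_\mu(d)=0$ otherwise.
\end{prop}

\begin{proof}
Choose a strictly decreasing sequence of real numbers $(\theta_k)_{k\in\bZ}$ which are linearly independent over $\bQ$, and set
\[\theta(d)=\frac{\sum_k\theta_k(u_k+v_k)}{\sum_k(u_k+v_k)}.\]
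Then $\theta([I])$ is the average of the $\theta_k$ over $I$. It determines $I$, and it increases when either endpoint of $I$ moves to the left. By Theorem \ref{JS}(ii) we may compute with the slope $(\mu,\theta)$.

\smallskip\noindent\emph{The semistable modules.}
Let $M$ be a $\mu$-semistable module of slope $1/2$. By Lemma \ref{kron} and the $\SL_2$ symmetry we can assume that $a_1$ is invertible. The relations \eqref{rel} then say that the operators
\[x=a_1^{-1}a_2,\qquad y=b_+a_1,\qquad z=b_-a_1\]
on $U$ commute. They have degrees $0,1,-1$, and the submodules of $\mu$-slope $1/2$ correspond to the graded subspaces of $U$ which they preserve.

Decompose $U$ into graded Jordan blocks for $y$. The block $J_I$ for $I=[l,r]$ has a basis $e_l,\dots,e_r$, with $e_k$ of degree $k$, where $ye_k=e_{k+1}$ for $k<r$ and $ye_r=0$. A nonzero map $J_{[l,r]}\to J_{[l',r']}$ of degree $-j$ commuting with $y$ sends $e_l$ to a nonzero vector of degree $l-j$ killed by $y^{r-l+1}$. This forces
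\[l'\le l-j,\qquad r'\le r-j.\]
Among the blocks of $U$ take the interval $I$ with $\theta([I])$ largest. The cases $j=0,1$ show that the sum of the blocks of type $J_I$ is preserved by $x$ and killed by $z$. It therefore destabilises $M$ unless it is all of $U$.

Conversely, suppose that $U=J_I^{\oplus m}$. The dimensions of a $y$-invariant graded subspace weakly increase along $I$. Its $\theta$-slope is therefore at most $\theta([I])$, with equality exactly when these dimensions are constant. We conclude that $M$ is $(\mu,\theta)$-semistable precisely when $U\cong J_I^{\oplus m}$ for some $I=[l,r]$ and $m$. In that case its submodules of the same slope correspond to the $x$-invariant subspaces of $U_l$. Note also that $y$ identifies the Kronecker modules $(U_k,V_k)$ for $k\in I$.

\smallskip\noindent\emph{The framed moduli spaces.}
Frame at the vertex $U_l$, and consider the morphism
\[C_{m[I]}\to\bP^m,\qquad(M,s)\mapsto\det(\lambda_1a_1+\lambda_2a_2\colon U_l\to V_l),\]
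to the space of binary forms of degree $m$ up to scale. We claim that it is an isomorphism. By the $\SL_2$ symmetry it suffices to check this over the open set $\bC^m$ of forms which do not vanish at $(1,0)$. There $a_1$ is invertible in degree $l$, and hence in every degree. In any family we can then use $a_1$ and $y$ to identify all the $U_k$ and $V_k$, for $k\in I$, with $U_l$. The relation $xy=yx$ says that $x$ is the same in each degree. The relation $zy=yz$ says that $z=0$, by induction starting from $z|_{U_l}=0$. What remains is an operator $x$ on $U_l$ with a cyclic vector $s$. The characteristic polynomial identifies the moduli scheme of such pairs with $\bC^m$, which proves the claim.

For the slope of $[I]$ we thus have
\[F=\sum_{m\ge0}(-1)^m\cdot(-1)^m\chi(\bP^m)\,q^{m[I]}=(1-q^{[I]})^{-2},\]
and Theorem \ref{JS}(i) completes the proof.
\end{proof}

\subsection{Descending from the cover}

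\begin{prop}\label{central}
Let $\Lambda=\bZ_N$ and $\mu(d)=1/2$. Then $\Omega_\mu(d)=-2n(d)$, where $n(d)$ is the number of intervals $I$ with $[I]=d$, counted up to translation by $N\bZ$.
\end{prop}

\begin{proof}
Shifting the grading, we can assume that $u_0>0$. We frame at $U_0$ and use the unperturbed slope $\mu$, both for $\bZ_N$ and for $\bZ$. Objects belonging to $\bZ$ are marked with a tilde. If $C_d$ is nonempty then $u_k=v_k$ for all $k$, so \eqref{dim} gives $\dim H_d=u_0+2\sum_ku_ku_{k+1}$. By \eqref{milnor} the signs in $F$ cancel:
\begin{equation}\label{nosign}
F=1+\sum_{\mu(d)=1/2}\chi\big(C_d,\,1-\chi(\MF_f)\big)\,q^d.
\end{equation}
The same holds for $\tilde F$.

Let $\lambda\in\bC^*$ act on $H_d$ by $b_\pm\mapsto\lambda^{\pm1}b_\pm$. This preserves $f$. We claim that the fixed locus is the disjoint union of the $\tilde H_{\tilde d}$, over the classes $\tilde d$ which reduce to $d$ modulo $N$. Framed representations have no nontrivial automorphisms, so on the fixed locus the universal family splits into weight spaces. Here $s$ and the $a_j$ have weight $0$, and $b_\pm$ has weight $\pm1$. The parts on which weight minus degree takes a given value in $\bZ_N$ are direct summands of the semistable representation $M$. One of them contains $s$, so the others vanish. Thus the weights lift the grading to $\bZ$. Reducing a $\bZ$-grading modulo $N$ gives the inverse construction. The two notions of stability agree, because they can be tested on the largest subrepresentation of maximal slope and on the smallest subrepresentation of slope $1/2$ containing $s$. Being unique, these are $\bC^*$-invariant and hence $\bZ$-graded. This proves the claim.

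Only fixed points contribute to \eqref{nosign}, since other orbits have Euler characteristic zero. As $f$ is invariant, a fixed point $p$ is critical for $f$ exactly when it is critical for the restriction $\tilde f$ of $f$ to the fixed locus. Choose coordinates at $p$ in which the circle $S^1\subset\bC^*$ acts linearly and unitarily. It then acts on $\MF_f(p)$ with fixed set $\MF_{\tilde f}(p)$, so these two spaces have the same Euler characteristic.

It follows that $F$ is obtained from $\tilde F$ by reducing classes modulo $N$. Proposition \ref{cover} and Theorem \ref{JS}(i) now give
\begin{equation}\label{product}
\prod_{\mu(d)=1/2}(1-q^d)^{u_0\,\Omega_\mu(d)}=F=\prod_{I\ni0}(1-q^{[I]})^{-2}.
\end{equation}
An interval of class $d$ contains $u_0$ multiples of $N$, so exactly $u_0$ of its translates by $N\bZ$ contain $0$. Comparing exponents gives $u_0\,\Omega_\mu(d)=-2u_0\,n(d)$.
\end{proof}

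\section{Main example: local $\bP^1\times\bP^1$}

In this section we take $\Lambda=\bZ_2$ and prove Theorem \ref{intro}. The first subsection is needed only for stability conditions which are not already standard.

\subsection{Invariant stability conditions}

We use two general facts. Nested hearts of bounded t-structures are equal. The distance between slicings \cite[Section 6]{Stab}, which is the supremum over objects of the change in their extreme phases, is continuous on the space of stability conditions and is preserved by autoequivalences.

\begin{prop}\label{component}
An invariant stability condition whose central charge does not take values in a real line is standard up to an autoequivalence and the action of $\bC$.
\end{prop}

\begin{proof}
Let $\Sigma\supset\Stab(Q,W)^G$ be the set of stability conditions $(Z,\cP)$ satisfying \eqref{sym}. Let $\cU\subset\Sigma$ be the open subset where $\cA\subset\cP(J)$ for some closed real interval $J$ of length less than $1$. It is the $\bC$-orbit of the points of $\Sigma$ with heart $\cA$. On $\cU$ the simples at the vertices $1,3$ have a phase $\phi_1$, those at $2,4$ have a phase $\phi_2$, and all phases in $\cA$ lie between the two. Put
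\[t=Z(\gamma_1)/Z(\gamma_1+\gamma_2),\qquad\text{so that}\qquad\pi(\phi_1-\phi_2)=\arg t-\arg(1-t).\]
The subset $\cU^+$ where $\Im t>0$ is the $\bC$-orbit of the standard stability conditions, and $t$ identifies $\cU^+/\bC$ with the upper half-plane. If $t$ is real at a point of $\cU$ then $0<t<1$.

\smallskip\noindent\emph{Two autoequivalences.}
The quarter turn $R$ of $(Q,W)$ preserves $\Sigma$ and $\cU$, and sends $t$ to $1-t$. Let $T$ be tensor product with $\cO(1,0)$. Writing $L=\cO\oplus\cO(1,1)$, the tilting equivalence is given by $U(E)=\RHom(L(1,0),E)$ and $V(E)=\RHom(L,E)$, with $a_1,a_2$ the coordinates on the first $\bP^1$. The Euler sequence $0\to L(-1,0)\to L^{\oplus2}\to L(1,0)\to0$ gives
\[U(TE)=V(E),\qquad V(TE)=\operatorname{Cone}\big((a_1,a_2)\colon U(E)\to V(E)^{\oplus2}\big).\]
So $T$ acts on total dimensions by $(u,v)\mapsto(v,2v-u)$. It preserves $\Sigma$ and sends $t$ to $t+1$.

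Take $\sigma\in\cU^+$. A semistable module $E$ of phase $\phi_1$ has $V=0$, so $TE[-1]\in\cA$. On a semistable module $E$ of smaller phase the map $(a_1,a_2)$ is injective, since a kernel would be a submodule of phase $\phi_1$, so $TE\in\cA$. Thus $T$ maps the heart $\cP([\phi_1-1,\phi_1))$ into $\cA$, and hence onto it. This shows that $T\sigma\in\cU^+$. As $t\mapsto t+1$ is a bijection of the upper half-plane, $T\cU^+=\cU^+$.

Let $\Pi$ be the group generated by $R$ and $T$. It preserves $|\Im t|$, and it can move any point of $\cU$ to one with $\Im t\ge0$ and $0\le\Re t\le1$. It remains to show that the open set $\Pi\cdot\cU$ is closed in $\Sigma$, for it then contains $\Stab_0(Q,W)^G$.

\smallskip\noindent\emph{Closedness.}
Suppose that $\sigma_n\in\Pi\cdot\cU$ converge to $\sigma=(Z,\cP)$. The module of class $\delta$ with all arrows equal to $1$ is simple, and $\Pi$ fixes $(u,v)=(2,2)$. So each $\sigma_n$ has a semistable object with these total dimensions. For large $n$ it lies in $\cP(J)$ with $J$ of length less than $1$, whence $Z(\delta)\ne0$. Thus $|\Im t(\sigma_n)|$ is bounded by a constant $C$.

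Choose $\Phi_n\in\Pi$ such that $\Phi_n\sigma_n\in\cU$ has $0\le\Im t\le C$ and $0\le\Re t\le1$. The angles $\arg t$ and $-\arg(1-t)$ then lie in $[0,\pi/2]$, and one of them is at most $\arctan 2C$. Hence $0\le\phi_1-\phi_2\le1-\epsilon$, with $\epsilon>0$ independent of $n$. Once the slicings of $\sigma_n$ and $\sigma$ are at distance less than $\epsilon/2$, we have $\Phi_n\sigma\in\cU$.
\end{proof}

\subsection{The DT invariants}

As usual, the DT invariants of a stability condition with heart $\cA$ are the quiver invariants, extended by $\Omega(-d)=\Omega(d)$. They are unchanged by the action of $\bC$ and are transported by autoequivalences.

\begin{thm}\label{main}
The nonzero DT invariants of a standard stability condition $\sigma$ are those listed in Theorem \ref{intro}.
\end{thm}

\begin{proof}
The phase of a module is a strictly increasing function of $\mu$, so $\Omega_\sigma=\Omega_\mu$ on dimension vectors. Proposition \ref{real} gives the first two lines of the list. On the central ray we have $\beta_0=\gamma_1+\gamma_2$ and $\beta_1=\gamma_3+\gamma_4$. Up to even translations there are two intervals of each length. Those with $2n+1$ elements have the classes $\beta_0+n\delta$ and $\beta_1+n\delta$, and those with $2n$ elements both have class $n\delta$. Proposition \ref{central} gives the last two lines. The entries with $n<0$ are the negatives of these classes.
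\end{proof}

\begin{remark}\label{needed}
Consider invariant stability conditions with heart $\cA$ which are not standard. If $\phi_1<\phi_2$ there is no semistable module of class $\gamma_1+\gamma_2$, so the list holds only after relabelling by $R$. If $\phi_1=\phi_2$ the wall-crossing formula gives the average value $\Omega(\gamma_1+\gamma_2)=-1$, so the list holds for no labelling.
\end{remark}

\section{Other examples}

Up to the sign of the potential, the case $\Lambda=\bZ_N$ of Section \ref{family} is the quiver with potential of the geometry $Y^{N,0}$ in \cite[Section 5.3]{BDG}. We therefore also recover the theorem of that section. Write $\gamma_{2k-1}$ and $\gamma_{2k}$ for the classes of the vertices $U_k$ and $V_k$, and put $\delta=\beta_1+\dots+\beta_N$.

\begin{thm}
For $\Lambda=\bZ_N$ the nonzero invariants are as follows, where $n\in\bZ$:
\begin{gather*}
\Omega_\mu(\gamma_{2k-1}+n\beta_k)=\Omega_\mu(\gamma_{2k}+n\beta_k)=1\quad(1\le k\le N),\\
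\Omega_\mu\big(\pm(\beta_l+\dots+\beta_r)+n\delta\big)=-2\quad(0<l\le r<N),\\
\Omega_\mu(n\delta)=-2N\quad(n\ne0).
\end{gather*}
\end{thm}

\begin{proof}
Up to translation by $N\bZ$ there are $N$ intervals of each length. If the length is $nN$ they all have class $n\delta$. Otherwise their classes are distinct, and each is a multiple of $\delta$ plus the sum of the $\beta_k$ over a proper arc of $\bZ_N$. Exactly one of this arc and its complement has the form $[l,r]$ with $0<l\le r<N$. Now apply Propositions \ref{real} and \ref{central}.
\end{proof}

\end{document}
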